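\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corol}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\ol}{\overline}
\newcommand{\Xr}{X_{\mathrm{rec}}}
\newcommand{\Xe}{X_{\mathrm{esc}}}

\begin{document}

\title{Tail-invariant measures on positive recurrent Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A05, 37A40, 37B05, 60J10}
\keywords{Generalized Bratteli diagram, tail-invariant measure, positive
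recurrent matrix, Vershik map.}

\begin{abstract}
A stationary generalized Bratteli diagram whose incidence matrix is
irreducible, aperiodic and positive recurrent carries a tail-invariant
measure $\mu$ built from the Perron eigenvector. The main uniqueness theorems
of Bezuglyi, Jorgensen, Karpel and Sanadhya assert that there is no other,
in the probability case and in the $\sigma$-finite ergodic case.

We obtain the following. $(i)$ Both assertions are false as stated: a
tridiagonal matrix and its transpose each give a continuum of ergodic
invariant measures that are finite and positive on cylinder sets.
$(ii)$ Both become true under a recurrence hypothesis on the measure, which
is also necessary. In fact, every tail-invariant measure that is finite on
cylinder sets agrees with a multiple of $\mu$ on the paths that return
infinitely often to some vertex. The proof is a short count of paths by their
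last visit to a vertex, and it needs no ergodic theorem and no order on the
diagram. $(iii)$ We give conditions on the matrix under which the original
assertions hold unchanged, and a short proof of the same authors' theorem on
the growth of tower heights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the uniqueness of invariant measures on the path space of
a stationary \textit{generalized Bratteli diagram}, a diagram with countably
many vertices on each level. Generalized diagrams model all aperiodic Borel
automorphisms \cite{BDK}. Their dynamics was studied systematically by
Bezuglyi, Jorgensen, Karpel and Sanadhya \cite{BJKS}, and the first of their
main results is a pair of uniqueness theorems.

Our aim was a simpler proof of those theorems. They cannot be proved in the
stated generality, because they are false. We therefore give counterexamples,
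identify the missing hypothesis, and prove the corrected theorems by a shorter
and more elementary argument. Statements and numbers quoted from \cite{BJKS}
refer to its arXiv version.
\vskip 0.3cm

\textit{The Perron measure and the two uniqueness statements.}
Let $F$ be the incidence matrix of a stationary diagram $B$, and assume that
$A=F^T$ is irreducible, aperiodic and positive recurrent. Let $\lambda$ be its
Perron eigenvalue and $\xi$ a right Perron eigenvector. By \cite{BJ}, there is
a tail-invariant measure $\mu$ such that
\begin{equation}\label{eq:mu}
\mu([\ol e])=\frac{\xi_v}{\lambda^n}
\quad\text{for every finite path $\ol e$ from $V_0$ to $v\in V_n$.}
\end{equation}
Suppose that $B$ is ordered and has a Vershik map $\varphi_B$. Theorems 7.2
and 7.3 of \cite{BJKS} make the following assertions, in which measures are
non-atomic and finite on cylinder sets.
\begin{itemize}
\item[(U1)] If $\sum_v\xi_v=1$, then every $\varphi_B$-invariant probability
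measure that is positive on cylinder sets equals $\mu$.
\item[(U2)] If $\sum_v\xi_v=\infty$ and $\mu$ is conservative, then every
ergodic $\sigma$-finite $\varphi_B$-invariant measure that is positive on
cylinder sets is a multiple of $\mu$.
\end{itemize}
For finite primitive matrices, uniqueness is classical; see \cite{BM} and
\cite{BKMS}.
\vskip 0.3cm

\textit{Why a hypothesis is missing.}
Consider the matrix, indexed by $\N_0=\{0,1,2,\dots\}$,
\begin{equation}\label{eq:A1}
A_1=\begin{pmatrix}
9&24&0&0&\cdots\\
2&1&24&0&\cdots\\
0&2&1&24&\cdots\\
0&0&2&1&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
\end{equation}
It has the right eigenvector $(4^{-i})$ and the left eigenvector $(3^i)$, both
with eigenvalue $15$. Their inner product is finite, so $A_1$ is positive
recurrent with Perron eigenvalue $15$. But $(2^{-i}+6^{-i})$ is also a positive
summable right eigenvector, with eigenvalue $17$. After normalization,
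formula \eqref{eq:mu} turns it into a second tail-invariant probability
measure. Proposition \ref{prop:counter} develops this into counterexamples to
both (U1) and (U2).

The proofs in \cite{BJKS} use the ergodic theorems of Birkhoff and Hopf to
express an ergodic measure through ratios of numbers of paths ending at a
\textit{fixed} vertex of level $N$, as $N\to\infty$. What the ergodic theorems
provide is a limit along the vertices \textit{visited by a typical path}, as
in the second proof of \cite[Theorem 3.1]{BB}. One may keep the vertex fixed
if a typical path returns to it infinitely often. Positive recurrence of $A$
guarantees this for $\mu$, but not for other invariant measures.
\vskip 0.3cm

\textit{Recurrent paths and last visits.}
Let $\Xr$ be the set of paths that pass through some vertex infinitely often.
We show that every tail-invariant measure $\nu$ that is finite on cylinder
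sets satisfies
\[
\nu|_{\Xr}=c\,\mu\qquad\text{for some } c\in[0,\infty).
\]
The idea is to sort the paths by their last visit to a vertex $w$ within a
window of levels. The mass that a cylinder set receives is then a combination
of entries of powers of $A$, with weights that do not depend on the cylinder
set. The weights are unknown, but they play no role when two cylinder sets are
compared.

The only external input is the classical limit
$\lambda^{-n}A^n\to\xi\eta$, where $\eta$ is the normalized left Perron
eigenvector. The proofs in \cite{BJKS} use it too. We do not need the two
ergodic theorems, the reduction to ergodic measures, or the Vershik map.
Finite and infinite measures are treated together, and the conservativity
assumed in (U2) becomes a conclusion.
\vskip 0.3cm

\textit{Related work.}
Decomposition by last visits is a standard device for Markov chains
\cite{Chung}. The ergodicity of $\mu$ is a form of the theorem of Blackwell
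and Freedman \cite{BF}. Recurrence hypotheses like ours occur in the work of
Diaconis and Freedman \cite{DF} and of Aaronson, Nakada and Sarig \cite{ANS} on
exchangeable measures; the latter is the closest in spirit to Theorem
\ref{thm:main}. The division of a path space into recurrent and wandering
paths is used by Carlsen and Larsen \cite{CL} and by Thomsen \cite{Th} for the
measures attached to KMS states and weights. Positive eigenvectors above the
Perron eigenvalue go back at least to Pruitt \cite{Pr}, and
\cite[Example 7.9]{BJKS} uses one for a null recurrent matrix. Recent results
on tail-invariant measures for generalized diagrams can be found in
\cite{BJKRS, BB}. We know of no other proof of (U1) or (U2), and of no earlier
correction.
\vskip 0.3cm

\textit{Outline and main results.}
Section \ref{sec:basic} fixes notation and proves a few elementary facts.
Section \ref{sec:unique} contains the main result, Theorem \ref{thm:main}, and
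the corrected forms of (U1) and (U2), Theorem \ref{thm:Vershik}. It continues
with cases in which no correction is needed and ends with the counterexamples.
Section \ref{sec:heights} reproves \cite[Theorem 8.7]{BJKS} in full, and
Section \ref{sec:open} lists two questions. Appendix \ref{app:PF} states what
we use from Perron--Frobenius theory. Appendix \ref{app:ex} verifies the
counterexamples.

\section{Stationary diagrams: definitions and basic facts}\label{sec:basic}

In this section we describe the path space, its tail-invariant measures and
the Vershik map.

\subsection{Paths and measures}
Let $A=(a_{uv})$ be a matrix of non-negative integers indexed by a countably
infinite set. Assume that its column sums are finite and that no row or column
is zero. Write $A^n=(a^{(n)}_{uv})$.

\begin{definition}
The \textit{stationary generalized Bratteli diagram} $B=B(F)$, where $F=A^T$,
has levels $V_0,V_1,\dots$, each a copy of the index set. It has $a_{uv}$ edges
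with source $u\in V_n$ and range $v\in V_{n+1}$. The source and range maps are
denoted by $s$ and $r$. The \textit{path space} $X_B$ consists of the infinite
paths $x=(x_0,x_1,\dots)$ starting in $V_0$.
\end{definition}

A finite path $\ol e$ of length $n\ge1$ starting in $V_0$ has range
$r(\ol e)\in V_n$. Its \textit{cylinder set} $[\ol e]$ consists of the infinite
paths that begin with $\ol e$. Cylinder sets generate the topology of $X_B$.
The \textit{tower} over $w\in V_n$ is
\[
X^{(n)}_w=\{x\in X_B: s(x_n)=w\}.
\]
Its \textit{floors} are the cylinder sets with range $w\in V_n$, and its
\textit{height} $H^{(n)}_w=\sum_u a^{(n)}_{uw}$ is their number.

Two paths are \textit{tail equivalent} if they differ in finitely many edges.
A set is \textit{tail-invariant} if it is a union of equivalence classes. The
following Borel sets are tail-invariant:
\[
R_w=\{x: s(x_m)=w\text{ for infinitely many }m\},\qquad
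\Xr=\bigcup_w R_w,\qquad \Xe=X_B\setminus\Xr .
\]

Throughout, a \textit{measure} is a positive Borel measure on $X_B$ that is
finite on every cylinder set, as in \cite[Section 6]{BJKS}. It is determined by
its values on cylinder sets. We allow atoms. We write
$\nu|_S=\nu(\,\cdot\,\cap S)$.

\begin{definition}
A measure $\nu$ is \textit{tail-invariant} if all floors of any one tower
$X^{(n)}_w$ have the same measure, which we denote by $p^{(n)}_w$. It is
\textit{ergodic} if every tail-invariant Borel set is null or conull.
\end{definition}

Splitting a cylinder set according to the next edge gives
$Ap^{(n+1)}=p^{(n)}$ for $n\ge1$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Let $\nu$ be tail-invariant. If $\ol e$ and $\ol f$ have the same length
and range, then the map $[\ol e]\to[\ol f]$ that replaces $\ol e$ by $\ol f$
preserves $\nu$. Consequently, $\nu|_S$ is tail-invariant for each
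tail-invariant Borel set $S$, and the tail saturation of a null Borel set is
null.
\item If $A\zeta=\theta\zeta$ for a positive vector $\zeta$, then there is a
tail-invariant measure with $p^{(n)}_v=\theta^{-n}\zeta_v$. Its total mass is
$\sum_v\zeta_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The replacement map preserves the measure of every cylinder set in
$[\ol e]$, hence of every Borel subset. There are countably many such maps, and
they generate tail equivalence.

(2) Give the starting vertex $u$ mass $\zeta_u$. From a vertex $v$, follow each
edge with range $v'$ with probability $\zeta_{v'}/(\theta\zeta_v)$. These
probabilities sum to one, and their product along a path telescopes.
\end{proof}

\subsection{The Vershik map}\label{sec:Vershik}
An \textit{order} on $B$ is a linear order on each set $r^{-1}(v)$. It orders
the floors of each tower lexicographically, the last edge being the most
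significant. Let $X_{\max}$ and $X_{\min}$ be the sets of infinite paths all of
whose edges are maximal, respectively minimal, and let $Z$ be the tail
saturation of their union. A \textit{Vershik map} is a Borel automorphism
$\varphi_B$ of $X_B$ that sends each floor of each tower, except the top one,
onto the next floor by the replacement map of Lemma \ref{lem:basic}. This rule
determines $\varphi_B$ outside $X_{\max}$. We record three standard
consequences.
\begin{itemize}
\item[(V1)] Every $\varphi_B$-invariant measure is tail-invariant, since powers
of $\varphi_B$ carry the floors of a tower onto one another.
\item[(V2)] The set $X_B\setminus Z$ is $\varphi_B$-invariant, and the orbits
in it are the tail classes. On this set $\varphi_B$ is pieced together from
countably many replacement maps. Hence a tail-invariant measure vanishing on
$Z$ is $\varphi_B$-invariant, and the two notions of ergodicity agree for it.
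\item[(V3)] A non-atomic ergodic $\varphi_B$-invariant measure is conservative.
Otherwise a wandering set of positive measure would split into two sets of
positive measure with disjoint orbits.
\end{itemize}

\section{Uniqueness of tail-invariant measures on recurrent paths}
\label{sec:unique}

In this section and the next, $A$ is irreducible, aperiodic and positive
recurrent. Its Perron eigenvalue is $\lambda<\infty$, and its right and left
Perron eigenvectors $\xi$ and $\eta$ satisfy $\eta\cdot\xi=1$. The measure
$\mu$ is given by \eqref{eq:mu} and Lemma \ref{lem:basic}(2).

\subsection{The main theorem}
A path $\ol e$ with range $u\in V_n$ has $a^{(m-n)}_{uw}$ extensions to
$w\in V_m$. By Theorem \ref{thm:PF},
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\frac{a^{(m-n)}_{uw}}{\lambda^m\eta_w}
=\frac{\xi_u}{\lambda^n}=\mu([\ol e]).
\end{equation}
This is all that the next proof needs to know about $A$.

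\begin{theorem}\label{thm:main}
The measure $\mu$ is ergodic and is carried by $R_w$ for every vertex $w$. For
every tail-invariant measure $\nu$ there is a constant $c\in[0,\infty)$ such
that
\[
\nu|_{\Xr}=c\,\mu .
\]
Moreover, $c=\lim_{m\to\infty}\lambda^m p^{(m)}_w/\xi_w$ for every $w$.
\end{theorem}

\begin{proof}
\textit{Step 1: $\nu|_{R_w}$ is a multiple of $\mu$.}
For $1\le N\le M$, let $Y_{N,M}$ be the set of paths that pass through $w$ at
one of the levels $N,\dots,M$. For $N\le m\le M$, let $b_m$ be the
$\nu$-measure of the set of paths that begin with a prescribed path to
$w\in V_m$ and avoid $w$ at the levels $m+1,\dots,M$. This set is a disjoint
union of cylinder sets, so by tail invariance $b_m$ does not depend on the
prescribed path. Sort the paths of $Y_{N,M}$ by their last visit to $w$ up to
level $M$. For any $\ol e$ with range $u\in V_n$, $n\le N$, this gives
\begin{equation}\label{eq:last}
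\nu([\ol e]\cap Y_{N,M})=\sum_{m=N}^{M}a^{(m-n)}_{uw}\,b_m .
\end{equation}

Take any two finite paths $\ol e,\ol f$ and a number
$t>\mu([\ol e])/\mu([\ol f])$. By \eqref{eq:limit}, once $N$ is large, each
term of \eqref{eq:last} for $\ol e$ is at most $t$ times the corresponding term
for $\ol f$, whatever $M$ is. Hence
\[
\nu([\ol e]\cap Y_{N,M})\le t\,\nu([\ol f]\cap Y_{N,M}).
\]
Let $M\to\infty$ and then $N\to\infty$. Since
$R_w=\bigcap_N\bigcup_M Y_{N,M}$ and cylinder sets have finite measure, we get
$\nu([\ol e]\cap R_w)\le t\,\nu([\ol f]\cap R_w)$. Now let $t$ decrease to
$\mu([\ol e])/\mu([\ol f])$, and then exchange $\ol e$ and $\ol f$. It follows
that $\nu([\ol e]\cap R_w)/\mu([\ol e])$ does not depend on $\ol e$. Thus
$\nu|_{R_w}=c_w\mu$ for a finite constant $c_w$.

\smallskip
\textit{Step 2: $\mu$ is carried by $R_w$.}
By Fatou's lemma on the set $[\ol e]$ of finite measure, and by
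\eqref{eq:limit},
\[
\mu([\ol e]\cap R_w)\ \ge\ \limsup_{m\to\infty}\mu([\ol e]\cap X^{(m)}_w)
=\lim_{m\to\infty}a^{(m-n)}_{uw}\frac{\xi_w}{\lambda^m}
=\mu([\ol e])\,\xi_w\eta_w>0 .
\]
So Step 1, applied to $\mu$, shows that $\mu|_{R_w}$ is a positive multiple of
$\mu$. Therefore $\mu(X_B\setminus R_w)=0$.

\smallskip
\textit{Step 3: conclusion.}
For every vertex $v$ we have
$\nu(R_v\setminus R_w)=c_v\,\mu(X_B\setminus R_w)=0$. Hence
$\nu|_{\Xr}=\nu|_{R_w}=c\mu$, where $c=c_w$ does not depend on $w$.

If $S$ is a tail-invariant Borel set with $\mu(S)>0$, apply this to $\mu|_S$.
Then $\mu|_S$ is a positive multiple of $\mu$, so $S$ is conull. Thus $\mu$ is
ergodic.

Finally, the tail-invariant measure $\nu|_{\Xe}$ gives each floor of
$X^{(m)}_w$ the mass $q^{(m)}_w=p^{(m)}_w-c\,\xi_w\lambda^{-m}$. A path in
$\Xe$ lies in $X^{(m)}_w$ for only finitely many $m$. By dominated convergence,
\[
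a^{(m-n)}_{uw}\,q^{(m)}_w=\nu([\ol e]\cap\Xe\cap X^{(m)}_w)\longrightarrow0 ,
\]
and \eqref{eq:limit} yields $\lambda^mq^{(m)}_w\to0$.
\end{proof}

We now translate the result into the language of (U1) and (U2).

\begin{theorem}\label{thm:Vershik}
Suppose that $B$ is ordered and has a Vershik map $\varphi_B$. Then $\mu$ is
non-atomic, $\varphi_B$-invariant, ergodic and conservative. Furthermore:
\begin{enumerate}
\item If $\sum_v\xi_v=1$, then a $\varphi_B$-invariant probability measure
$\nu$ equals $\mu$ if and only if $\nu(\Xr)=1$.
\item Whether $\sum_v\xi_v$ is finite or not, an ergodic $\varphi_B$-invariant
measure $\nu$ is a positive multiple of $\mu$ if and only if $\nu(\Xr)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $w$. The integers $a^{(n)}_{ww}$ satisfy
$\lambda^{-n}a^{(n)}_{ww}\to\xi_w\eta_w\in(0,1)$. Hence
$1\le a^{(n)}_{ww}<\lambda^n$ for large $n$, and $\lambda>1$.

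Let $D$ be a single point, or $X_{\max}$, or $X_{\min}$. Then $D$ meets at most
one floor of each tower, so $\mu(D\cap X^{(m)}_w)\le\xi_w\lambda^{-m}$. The
Borel--Cantelli lemma gives $\mu(D)=\mu(D\cap R_w)=0$. Thus $\mu$ is
non-atomic, and $\mu(Z)=0$ by Lemma \ref{lem:basic}. The first assertion now
follows from Theorem \ref{thm:main}, (V2) and (V3).

The conditions in (1) and (2) are necessary because $\mu$ is carried by $\Xr$.
Conversely, (V1) and Theorem \ref{thm:main} give $\nu|_{\Xr}=c\mu$. In case (1)
this reads $\nu=c\mu$, and $c=1$. In case (2) we have $c>0$, so the
$\varphi_B$-invariant set $\Xr\setminus Z$ has positive $\nu$-measure. By
ergodicity it is conull, and $\nu=c\mu$.
\end{proof}

\subsection{Diagrams for which no extra hypothesis is needed}
By Theorem \ref{thm:main}, every tail-invariant measure is a multiple of $\mu$
plus a tail-invariant measure on $\Xe$. So uniqueness among all tail-invariant
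measures holds exactly when $\Xe$ carries no non-zero one. Here are two
sufficient conditions.

\begin{corol}\label{cor:verbatim}
Assume one of the following:
\begin{enumerate}
\item[(a)] every infinite path passes through some vertex infinitely often;
\item[(b)] there are a finite set $K$ of vertices and a constant $C$ such that
$\eta_v\le C\sum_{k\in K}a_{kv}$ for all $v$.
\end{enumerate}
Then every tail-invariant measure is a multiple of $\mu$. In particular,
\textup{(U1)} and \textup{(U2)} hold for $B$ as stated.
\end{corol}

\begin{proof}
In case (a) the set $\Xe$ is empty. In case (b), let $q^{(n)}$ be the vectors
of floor masses of $\nu|_{\Xe}$. Since $Aq^{(n+1)}=q^{(n)}$ and
$\eta A=\lambda\eta$,
\[
\eta\cdot q^{(1)}=\lambda^n\,\eta\cdot q^{(n+1)}
\le C\lambda^n\sum_{k\in K}(Aq^{(n+1)})_k
=C\sum_{k\in K}\lambda^nq^{(n)}_k .
\]
The right side tends to $0$ by Theorem \ref{thm:main}. Hence $q^{(1)}=0$, which
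means that $\nu(\Xe)=0$.
\end{proof}

\subsection{Examples}
We first check the two applications of (U1) made in \cite{BJKS}, and then turn
to the counterexamples.

\begin{example}[Renewal and pair renewal shifts]
In \cite[Examples 7.16 and 7.18]{BJKS} the vertices are $1,2,\dots$, and the
only edge leaving a vertex $i\ge3$ goes to $i-1$. Every path therefore visits
$\{1,2\}$ infinitely often. Corollary \ref{cor:verbatim}(a) applies, so the
uniqueness claimed for these two diagrams is correct.
\end{example}

\begin{example}[Two tridiagonal diagrams]
Let $A_1$ be the matrix \eqref{eq:A1}, and put $A_2=A_1^T$. Let $B_j$ be the
diagram $B(F_j)$ with $F_j^T=A_j$. Both diagrams are connected, their path
spaces have no isolated points, and all their tail classes are infinite.
\end{example}

\begin{prop}\label{prop:counter}
Let $j\in\{1,2\}$.
\begin{enumerate}
\item The matrix $A_j$ is irreducible, aperiodic and positive recurrent, with
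Perron eigenvalue $15$. Its right Perron eigenvector is summable for $j=1$ and
is not summable for $j=2$.
\item The diagram $B_j$ has an order with $X_{\max}=X_{\min}=\emptyset$, and
hence a Vershik map.
\item For each $\theta\in(15,27)$ there is a non-atomic, ergodic, conservative
measure $\nu_\theta$ that is invariant under this Vershik map and is finite and
positive on all cylinder sets. It is a probability measure for $j=1$ and is
infinite for $j=2$. No two of the measures $\mu$ and $\nu_\theta$,
$15<\theta<27$, are proportional.
\end{enumerate}
Consequently, \textup{(U1)} fails for $B_1$ and \textup{(U2)} fails for $B_2$.
\end{prop}

The proof is in Appendix \ref{app:ex}. Note that $\mu$ is conservative by
Theorem \ref{thm:Vershik}, so $B_2$ meets every hypothesis of (U2).

\section{Heights of towers}\label{sec:heights}

The second limit below is Theorem 8.7 of \cite{BJKS}, which is correct as
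stated. The first limit proves it directly. It also shows that the defect in
(U1) is exactly a loss of mass from the towers over each fixed vertex.

\begin{theorem}\label{thm:heights}
Assume that $\sum_v\xi_v=1$. For all vertices $v,w$ and every tail-invariant
probability measure $\nu$, as $n\to\infty$,
\[
\frac{H^{(n)}_w}{\lambda^n}\to\eta_w,\qquad
\frac{H^{(n)}_w}{H^{(n+1)}_v}\to\frac{\eta_w}{\lambda\eta_v},\qquad
\nu(X^{(n)}_w)\to\nu(\Xr)\,\xi_w\eta_w .
\]
\end{theorem}

\begin{proof}
From $A^n\xi=\lambda^n\xi$ we get $\lambda^{-n}a^{(n)}_{uw}\le\xi_u/\xi_w$, and
this bound is summable in $u$. Theorem \ref{thm:PF} and dominated convergence
give
\[
\lambda^{-n}H^{(n)}_w=\sum_u\lambda^{-n}a^{(n)}_{uw}
\longrightarrow\sum_u\xi_u\eta_w=\eta_w .
\]
The second limit follows by division. The third follows from
$\nu(X^{(n)}_w)=H^{(n)}_wp^{(n)}_w$ and Theorem \ref{thm:main}, in which now
$c=\nu(\Xr)$.
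\end{proof}

\section{Open problems}\label{sec:open}

We leave two questions about the scope of Theorem \ref{thm:main}.
\begin{enumerate}
\item Is there a usable condition on a positive recurrent matrix that is
necessary and sufficient for $\Xe$ to carry no tail-invariant probability
measure? Corollary \ref{cor:verbatim} gives only sufficient conditions.
\item For which null recurrent matrices is $\nu|_{\Xr}$ always a multiple of
$\mu$? Step 1 of the proof uses only the limits of the ratios
$a^{(m-n)}_{uw}/a^{(m-n')}_{u'w}$, so it remains valid whenever these ratios
tend to $\lambda^{n'-n}\xi_u/\xi_{u'}$.
\end{enumerate}

\appendix

\section{Facts from Perron--Frobenius theory}\label{app:PF}

Let $A$ be a non-negative, irreducible, aperiodic matrix on a countable set.
Its \textit{Perron eigenvalue} is $\lambda=\lim_n(a^{(n)}_{ww})^{1/n}$, which we
assume to be finite. Let $\ell_w(n)$ be the contribution to $a^{(n)}_{ww}$ of
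the loops that first return to $w$ at time $n$. The matrix is \textit{positive
recurrent} if
\[
\sum_n\lambda^{-n}a^{(n)}_{ww}=\infty\qquad\text{and}\qquad
\sum_n n\,\lambda^{-n}\ell_w(n)<\infty .
\]
Neither $\lambda$ nor this property depends on $w$.

\begin{theorem}[Vere-Jones \cite{VJ}; see {\cite[Chapter 7]{Kit}}]\label{thm:PF}
If $A$ is positive recurrent, then there are positive vectors $\xi$ and $\eta$,
each unique up to a scalar factor, with $A\xi=\lambda\xi$ and
$\eta A=\lambda\eta$. They can be normalized so that $\eta\cdot\xi=1$, and then
$\lambda^{-n}a^{(n)}_{uv}\to\xi_u\eta_v$ for all $u,v$.
\end{theorem}

For the examples we need the standard converse.

\begin{lemma}\label{lem:converse}
Let $A$ be non-negative, irreducible and aperiodic. Suppose that
$A\xi=\rho\xi$ and $\eta A=\rho\eta$ for positive vectors with
$\eta\cdot\xi<\infty$. Then $\rho$ is the Perron eigenvalue, and $A$ is
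positive recurrent.
\end{lemma}

\begin{proof}
The irreducible stochastic matrix with entries $a_{uv}\xi_v/(\rho\xi_u)$ has
the finite stationary measure $(\xi_v\eta_v)$. It therefore defines a positive
recurrent Markov chain. The return probabilities $\rho^{-n}a^{(n)}_{ww}$ are at
most $1$ and have infinite sum, so $\rho$ is the Perron eigenvalue. The series
$\sum_n n\rho^{-n}\ell_w(n)$ is the mean return time, which is finite.
\end{proof}

\section{Verification of the counterexamples}\label{app:ex}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
(1) Both matrices are irreducible and have positive diagonal. The identities
\[
9+\tfrac{24}{4}=2\cdot4+1+\tfrac{24}{4}=15,\qquad
9+2\cdot3=\tfrac{24}{3}+1+2\cdot3=15
\]
show that $(4^{-i})$ is a right eigenvector of $A_1$ and that $(3^i)$ is a
right eigenvector of $A_2$. Each is a left eigenvector of the other matrix.
Since $\sum_i(3/4)^i<\infty$, Lemma \ref{lem:converse} applies to both.

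\smallskip
(2) We use the construction of \cite[Theorem 4.1]{BJKS}. Each vertex $i$
receives at least two edges from the vertex $i+1$ of the preceding level.
Declare one of them minimal and another maximal. Along a minimal or maximal
path the vertex decreases at every step, so no such path is infinite. Thus
$Z=\emptyset$, and the rule in Subsection \ref{sec:Vershik} defines a
homeomorphism of the whole path space.

\smallskip
(3) \textit{Construction.} As $t$ increases from $1/3$ to $1$, the number
$\theta=1+24t+2/t$ increases from $15$ to $27$. For $t\in(1/3,1)$ put
\[
z_i=(12t-4)\,t^i+(4-1/t)\,(12t)^{-i},\qquad i\ge-1 .
\]
Both coefficients are positive. Both geometric sequences solve the recurrence
\[
2z_{i-1}+z_i+24z_{i+1}=\theta z_i ,\qquad i\ge0 .
\]
Also $z_{-1}=48t-4/t=4z_0$, so the case $i=0$ reads $9z_0+24z_1=\theta z_0$.
Hence $(z_i)_{i\ge0}$ is a positive summable right eigenvector of $A_1$ with
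eigenvalue $\theta$. Since $A_2=\Delta A_1\Delta^{-1}$ for
$\Delta=\operatorname{diag}(12^i)$, the vector $(12^iz_i)_{i\ge0}$ is a
positive right eigenvector of $A_2$ with the same eigenvalue. It is not
summable.

Let $\zeta$ be the first vector, normalized to have sum $1$, if $j=1$, and the
second vector if $j=2$. Let $\nu_\theta$ be the measure given by Lemma
\ref{lem:basic}(2). It is finite and positive on cylinder sets, has the stated
total mass, and is invariant under the Vershik map by (V2). The ratio
$p^{(n)}_0/p^{(n+1)}_0$ equals $\theta$ for $\nu_\theta$ and $15$ for $\mu$, so
no two of these measures are proportional.

\smallskip
\textit{Absence of atoms.} In both cases $\zeta_i\le C(12t)^i$ for some $C$. A
path $x$ starting at the vertex $k$ satisfies $s(x_n)\le k+n$. As
$\theta>12t$,
\[
\nu_\theta(\{x\})\le C(12t)^{k+n}\theta^{-n}\longrightarrow0 .
\]

\smallskip
\textit{Ergodicity.} We use the usual argument for lazy Markov chains, a simple
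case of the zero--two law \cite{OS}. Let $S$ be a tail-invariant Borel set. By
Lemma \ref{lem:basic}(1), the number
\[
h_n(v)=\nu_\theta([\ol e]\cap S)/\nu_\theta([\ol e])\in[0,1]
\]
depends only on the range $v\in V_n$ of $\ol e$. We have $h_n=Qh_{n+1}$, where
$Q$ is the stochastic matrix with entries
$(A_j)_{uv}\,\zeta_v/(\theta\zeta_u)$.

The diagonal entries of $Q$ are at least $\delta=1/\theta$. Hence
$Q=\delta I+(1-\delta)Q_0$ with $Q_0$ stochastic, and
$Q^k=\sum_l\beta_k(l)Q_0^l$, where $\beta_k$ is the binomial distribution with
parameters $k$ and $1-\delta$. Note that
$\beta_{k+1}(l)=\delta\beta_k(l)+(1-\delta)\beta_k(l-1)$ and that $\beta_k$ is
unimodal. From $h_n-h_{n+1}=(Q^{k+1}-Q^k)h_{n+k+1}$ we therefore obtain
\[
\|h_n-h_{n+1}\|_\infty\le\sum_l|\beta_{k+1}(l)-\beta_k(l)|
\le2\max_l\beta_k(l)\longrightarrow0\qquad(k\to\infty).
\]
So $h_n=h$ does not depend on $n$, and $Qh=h$.

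The matrix $Q$ is tridiagonal with positive entries next to the diagonal. Its
row $0$ gives $h(1)=h(0)$, and its later rows give $h(i+1)=h(i)$ by induction.
Thus $\nu_\theta|_S$ is a constant multiple of $\nu_\theta$, and $S$ is null or
conull. By (V2) and (V3), $\nu_\theta$ is ergodic and conservative for the
Vershik map.
\end{proof}

\end{document}
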